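\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\rme}{{\rm e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\em Proof.\;}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Painlev\'e III characterizes a singular linear statistics, for every real matrix size.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Chen and Its expressed the moment generating function of $\sum_{j=1}^n1/x_j$, in the unitary ensemble with weight $x^\al\rme^{-x}$, through a third Painlev\'e function. Its logarithmic derivative solves a $\sigma$-form of $P_{III}$ with parameters $n$ and $\al$.

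We prove the converse, for all values of the parameters. Up to a common change of sign, the $\sigma$-form is solved in this way by a non-degenerate probability distribution on $[0,\infty)$ if and only if $n>0$ and $\al>-1$. Here $n$ need not be an integer. The distribution is unique, with no further boundary condition. It is given by the formula of Chen and Its, and it is a generalized gamma convolution.

The proof rests on a global property of $P_{III}$. For real $n\ge-1$ and real $\al$, every solution which is positive on $(0,\infty)$ is a complete Bernstein function, and so has neither zeros nor poles in $|\arg s|<\pi$. For each $n<-1$ there are positive solutions with infinitely many poles there.

\section{Introduction.}

The eigenvalues of the $n\times n$ Laguerre unitary ensemble have the density
$$
\frac{1}{n!\,D_n(0)}\prod_{1\le i<j\le n}(x_i-x_j)^2\prod_{j=1}^nx_j^\al\rme^{-x_j},\qquad x_j>0,\quad\al>-1,
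$$
where
$$
D_n(s):=\det\left(\int_0^\infty x^{i+j+\al}\rme^{-x-s/x}dx\right)_{i,j=0}^{n-1}.
$$
The linear statistics $L_n:=\sum_j1/x_j$, which for $\al=n$ is proportional to the Wigner time delay, has the moment generating function
$$
M(s):=\mathbb{E}\,\rme^{-sL_n}=D_n(s)/D_n(0).
$$

Let $\al>0$, and write the diagonal recurrence coefficient of the weight $x^\al\rme^{-x-s/x}$ as $2n+1+\al+a_n(s)$. Chen and Its \cite[Theorems 1--3]{CI} proved that the positive function $a=a_n$ solves the third Painlev\'e equation
\begin{equation}\label{P3}
a''=\frac{(a')^2}{a}-\frac{a'}{s}+(2n+1+\al)\frac{a^2}{s^2}+\frac{a^3}{s^2}+\frac{\al}{s}-\frac1a
\end{equation}
with
\begin{equation}\label{IC}
a(0)=0,\qquad a'(0)=1/\al,
\end{equation}
and that
\begin{equation}\label{CIf}
M(s)=\exp\int_0^s\cH[a](t)\,\frac{dt}{t},
\end{equation}
where
$$
\cH[a](s):=\frac s2-\frac14\Big(\frac sa-\al\Big)^2-\Big(n+\frac\al2\Big)a-\frac{a^2}{4}+\frac14\Big(1-\frac{sa'}{a}\Big)^2 .
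$$
They also proved that $H:=sM'/M$ satisfies the $\sigma$-form
\begin{equation}\label{sig}
(sH'')^2=[n-(2n+\al)H']^2-4[n(n+\al)+sH'-H]H'(H'-1).
\end{equation}
By analyticity in $\al$, the last equation holds for all $\al>-1$. It was found also by Osipov and Kanzieper \cite{OK}, for whom $n$ is a number of replicas to be continued to $0$, and by Mezzadri and Simm \cite{MS}.

These conditions are necessary, but they do not identify the solution. For $n=0$ and every $\epsilon$, the function
$$
a=-s\frac{d}{ds}\ln\Big[s^{(\al+1)/2}\big(K_{\al+1}(2\sqrt s)+\epsilon I_{\al+1}(2\sqrt s)\big)\Big]
$$
satisfies (\ref{P3}) and (\ref{IC}). This ambiguity of the Bessel solutions at the origin is noted by Pan and Prokhorov \cite{PP}. Dai, Forrester and Xu \cite{DFX} placed $D_n$ in a one-parameter family of Bessel determinants with the same $\sigma$-form, and found its expansion at infinity. That expansion is again shared by a one-parameter family of solutions. Other work since \cite{CI} treats the limit $n\to\infty$ \cite{XDZ,ABGS} and poles of higher order in the exponent of the weight \cite{ACM,LL}. In all of it the probability distribution comes from a determinant of integer size, or from a limit of such determinants.

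We start instead from the equation. Call a distribution non-degenerate if it is not a point mass, and note that (\ref{sig}) is unchanged by $(n,\al)\to(-n,-\al)$. Our main result, contained in Theorems 3 and 4, is the following.

\medskip
{\em Equation (\ref{sig}) has a solution $H=sM'/M$, with $M$ the Laplace transform of a non-degenerate probability distribution on $[0,\infty)$, if and only if, up to this change of sign, $n>0$ and $\al>-1$. The distribution is then unique and infinitely divisible, and (\ref{CIf}) holds in the whole cut plane.}

\medskip
For integer $n$, the $\sigma$-form therefore characterizes the law of $L_n$. For other $n$ it defines an interpolation of these laws, although there is no determinant.

The missing determinant is replaced by Theorem 2: for $n\ge-1$, every positive solution of (\ref{P3}) maps the upper half-plane into itself. Positive solutions of $P_{III}$ go back to McCoy, Tracy and Wu \cite{MTW}, whose parameters lie on the line $n+\al=-1/2$. See \cite{GH} for all real solutions at one point of that line, and \cite{Kit} for connection formulas with general parameters. Positive solutions are tronqu\'ee. Pole-free sectors of tronqu\'ee solutions are known for large $|s|$ from \cite{LDT,Xia}, and were explored numerically in \cite{FFW}. Theorem 2 holds down to the origin, as does the result of \cite{CHT} for $P_I$. For $a_0=\sqrt s\,K_\al(2\sqrt s)/K_{\al+1}(2\sqrt s)$ it is the theorem of Grosswald and Ismail \cite{Gr,Is} behind the infinite divisibility of the Student distribution.

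In section 2 we write $P_{III}$ as a pair of Riccati equations, in two ways, and find the behavior of positive solutions at $0$ and $\infty$. The Hamiltonian and the B\"acklund transformation used there are classical \cite{Ok,GLS}.

In section 3 we show that positivity makes the problem (\ref{P3}), (\ref{IC}) uniquely solvable. The method is shooting, in the manner of \cite{HM}.

In section 4 we continue the positive solutions to the cut plane, and show that the range $n\ge-1$ cannot be enlarged.

In section 5 we construct the distribution for real $n$. In section 6 we prove that there are no others.

\section{Riccati equations and positive solutions.}

In sections 2--5 the parameters $n$ and $\al$ are real. Put
$$
\de:=s\frac{d}{ds},\quad m:=n+\al,\quad k:=n+1,\quad A:=2n+1+\al=m+k,\quad X:=\frac sa .
$$
Then (\ref{P3}) reads
\begin{equation}\label{log}
\de^2\ln a=a^2+Aa-X^2+\al X .
\end{equation}
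It is invariant under the {\em reflection} $a\leftrightarrow X$, $(A,\al)\to(-\al,-A)$, which fixes $n$. We denote by $\cP=\cP(n,\al)$ the set of {\em positive solutions}, those with $0<a(s)<\infty$ for all $s>0$.

If $c$ is defined by the first of the equations
\begin{equation}\label{ac}
\de\ln a=A+a-X-2c,\qquad \de c=(n-c)X-ca,
\end{equation}
then (\ref{log}) is equivalent to the second. These are equations (3.10) and (3.11) of \cite{CI}, with $b_n=-ca$. In these variables
\begin{equation}\label{ham}
\cH[a]=(n-c)(m-c)-ca-(n-c)X .
\end{equation}
With $y:=H'$, the $\sigma$-form is
\begin{equation}\label{sig2}
(\de y)^2=N^2+4\beta y(1-y),\qquad N:=n-(n+m)y,\quad\beta:=nm+sy-H .
\end{equation}
The first Lemma passes between the two equations and keeps track of signs.

\begin{lemma}
If $a$ solves (\ref{log}), then $H=\cH[a]$ solves (\ref{sig2}), and $\de H=-ca$. Conversely, let $n>0$ and $m\ge0$. Let $H$ be a real analytic solution of (\ref{sig2}) on an interval of $(0,\infty)$, with $y<0$, $\beta>0$ and $y'\not\equiv0$. Then $H=\cH[a]$ for a solution $a$ which is positive on that interval.
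\end{lemma}

\pf From (\ref{ac}) and (\ref{ham}) we find in turn
\begin{equation}\label{three}
y=-c/X,\qquad \de y=2c(1-y)-N,\qquad\beta=X[N-c(1-y)],
\end{equation}
and these give (\ref{sig2}).

Conversely, define $c$ by the second relation of (\ref{three}) and $X$ by the first. Since $N>0$ and $(\de y)^2<N^2$, both are positive. Equation (\ref{sig2}) now gives the third relation. Choose a point where $y'\ne0$, and solve (\ref{ac}) with the values of $a=s/X$ and $c$ at that point. The function $\cH$ of this solution has the same value and the same first two derivatives there as $H$. Equation (\ref{sig2}) is regular where $H''\ne0$, so the two functions agree near the point. By (\ref{three}) our pair $(a,c)$ solves (\ref{ac}) near the point, and by analyticity on the whole interval. \epf

A solution which stays positive for large $s$ obeys a second Riccati system, in which one unknown is confined to $(0,1)$. Put $C_0:=1+|A|+2|k|$.

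\begin{lemma}
Let a solution $a$ have the maximal interval of positivity $(s_0,\infty)$, $s_0\ge0$. Then, as $s\to\infty$,
\begin{equation}\label{inf}
c=O(1),\qquad a,\,X=\sqrt s+O(1),\qquad\cH[a]=-n\sqrt s+O(1).
\end{equation}
There is a unique function $\rho:(s_0,\infty)\to(0,1)$ such that
\begin{equation}\label{arho}
\de\ln a=2k\rho-A-a+X,\qquad\de\rho=\rho a-(1-\rho)X .
\end{equation}
If $a$ or $X$ exceeds $2(C_0+\sqrt s)$ at some point, then $s_0>0$ and that function tends to $\infty$ as $s\downarrow s_0$. Otherwise $s_0=0$.
\end{lemma}

\pf By (\ref{ac}), $c\,\de c<0$ whenever $|c|>|n|$, so $c$ is bounded at infinity. Hence $u:=\frac12\ln(a/X)$ satisfies $|\de u-2\sqrt s\sinh u|\le C$ for large $s$. If $\sqrt s\sinh|u|>C$ at such a point, then $\de|u|\ge\sqrt s\sinh|u|$ from there on, and $u$ blows up at a finite $s$. Therefore $a-X=2\sqrt s\sinh u=O(1)$, and (\ref{inf}) follows.

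Put $c^+:=A+a-X-c$, so that $\de\ln a=2c^+-A-a+X$. Then (\ref{log}) is equivalent to $\de c^+=(a+X)c^+-kX$. The function $c^+$ is bounded at infinity, and the non-zero solutions of the homogeneous equation are not. So $c^+=k\rho$, where
$$
\rho(s):=\int_s^\infty X(r)\exp\Big(-\int_s^r(a+X)\frac{dt}{t}\Big)\frac{dr}{r}\in(0,1)
$$
is the only bounded solution of $\de\rho=(a+X)\rho-X$.

Where $a>2(C_0+\sqrt s)$ we have $\de\ln a\le C_0-a+X<-a/2$. So the inequality persists as $s$ decreases, and $\de(1/a)>1/2$ forces a blow-up at a positive $s$. The same holds for $X$. If neither function exceeds the bound, the solution of (\ref{arho}) continues to all $s>0$. \epf

The calculation also shows that every solution of (\ref{arho}) gives a solution of (\ref{log}). The reflection sends $\rho$ to $1-\rho$. We turn to the origin.

\begin{lemma}
For $a\in\cP$, the functions $\de\ln a$, $\rho$ and $c$ have limits $\ga\in[0,1]$, $\rho_0$ and $c_0$ as $s\to0$. With $\kappa:=2k\rho_0-A$, the solution is of one of three types:
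$$
\begin{array}{llll}
{\rm (I)}& X\to\al>0,&\ga=1,\ \rho_0=1,&c_0=n;\\
{\rm (II)}& a\to-A>0,&\ga=0,\ \rho_0=0,&c_0=0;\\
{\rm (III)}& a\to0,\ X\to0,\quad&\ga=\kappa,&c_0=(A-\ga)/2.
\end{array}
$$
The limit of $\cH[a]$ is $0$ for type I, and $[(1-\ga)^2-\al^2]/4$ for type III.
\end{lemma}

\pf By Lemma 2, $a$ and $X$ are bounded near $0$. From (\ref{arho}),
$$
\de\big[(1-\rho)(m-k\rho)-(1-\rho)X-\rho a\big]=-(1-\rho)X .
$$
The bracket is bounded, so $(1-\rho)X$ is integrable at $0$ with respect to $ds/s$. Since $\rho$ is bounded, (\ref{arho}) shows that $\rho a$ is integrable too, and that $\rho_0$ exists.

Suppose $\rho_0<1$. Then $X$ is integrable and $\de X$ is bounded, so $X\to0$ and $\de\ln a=\kappa-a+o(1)$. Near $0$, the function $a$ can cross a given positive level other than $\kappa$ in one direction only. Hence $a(0+)$ exists, and $\ga=\kappa-a(0+)$. If $a(0+)=0$ the type is III. If $a(0+)>0$, then $\ga=0$, and $\rho_0=0$ because $\rho a$ is integrable; the type is II.

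The case $\rho_0=1$ follows by reflection. We have $0\le\ga\le1$ because $a$ and $X$ are bounded. The remaining limits come from (\ref{ac}) and (\ref{ham}). \epf

The two systems are linked by a B\"acklund transformation.

\begin{lemma}
Let $a\in\cP(n,\al)$.

{\rm (a)} The function $a^+:=(1-\rho)X/\rho$ belongs to $\cP(n+1,\al-1)$, and its function $c$ is $k\rho$.

{\rm (b)} If $n\ne0$ and $0\le c_0/n\le1$, then $a^-:=(n-c)X/c$ belongs to $\cP(n-1,\al+1)$, and $(a^-)^+=a$.
\end{lemma}

\pf Let positive functions $a,b$ be related to $\rho$ by $\rho=s/(s+ab)$, and put $Y:=s/b$. Then $\rho a=(1-\rho)Y$ and $(1-\rho)X=\rho b$. The second equation of (\ref{arho}) says that $\de\ln(ab/s)=X+b-a-Y$. Hence (\ref{arho}) is equivalent to
\begin{equation}\label{brho}
\de\ln b=A+1+b-Y-2k\rho,\qquad\de\rho=(1-\rho)Y-\rho b .
\end{equation}
So $(b,k\rho)$ solves (\ref{ac}) with the parameters $(n+1,\al-1)$, which is (a).

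For (b), the function $v:=c/n$ satisfies $\de v=(1-v)X-va$. If $v\le0$ at a point, then $\de v>0$ there and at all earlier points, so $c_0/n<0$. Likewise $v\ge1$ at a point gives $c_0/n>1$. Thus $0<v<1$. Now read the equivalence backwards, with $(a,v)$ in the place of $(b,\rho)$. \epf

\section{Comparison and the initial value problem.}

In this section $n\ge-1$, that is, $k\ge0$. The system (\ref{arho}) then has a comparison principle.

\begin{lemma}
Two distinct solutions which are positive on $(s_0,\infty)$ can be labelled so that, on this interval, $a_1>a_2$, $c_1>c_2$, and $a_1/a_2$ is strictly decreasing. Moreover $\cH[a_1]-\cH[a_2]\to0$ as $s\to\infty$.
\end{lemma}

\pf Put $U:=\ln(a_1/a_2)$ and $R:=\rho_1-\rho_2$. By (\ref{arho}),
$$
\de U=-p_1U+2kR,\qquad\de R=p_2U+p_3R,
$$
where $p_3=a_1+X_1$ and
$$
p_1U=(a_1-a_2)+(X_2-X_1),\qquad p_2U=\rho_2(a_1-a_2)+(1-\rho_2)(X_2-X_1).
$$
The $p_j$ are positive, and $(U,R)$ is never $(0,0)$. Suppose $U,R\ge0$ at a point. This persists, $R$ becomes positive, and $\de R\ge p_3R$ makes $R$ unbounded, which is impossible. The case $U,R\le0$ is the same. So we may assume $U>0>R$ throughout. Then $\de U\le-p_1U<0$, and $c_1-c_2=p_1U-kR>0$.

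By (\ref{inf}), $p_1,p_3\sim2\sqrt s$ and $p_2\sim\sqrt s$. Hence $U=O(\rme^{-\sqrt s})$. Integrating the equation for the bounded function $R$ from infinity gives $R=O(\rme^{-\sqrt s})$. The last claim follows from (\ref{ham}). \epf

\begin{lemma}
For each $\xi>0$ there is exactly one solution $a_\xi$ which is positive on $[1,\infty)$ and has $a_\xi(1)=\xi$. It depends continuously on $\xi$. It belongs to $\cP$ exactly when $\xi$ lies in a non-empty compact interval $[\xi_-,\xi_+]\subset(0,\infty)$. For $\xi<\xi_-$ the function $X_\xi$ blows up in $(0,1)$.
\end{lemma}

\pf Solve (\ref{arho}) forwards with $a(1)=\xi$ and $\rho(1)\in[0,1]$. While $\rho\in[0,1]$ there is no blow-up, because $u=\frac12\ln(a/X)$ satisfies $\de u=-2\sqrt s\sinh u+O(1)$. We have $\de\rho<0$ for $\rho\le0$, and $\de\rho>0$ for $\rho\ge1$. So the values $\rho(1)$ for which $\rho$ leaves $[0,1]$ downwards, and those for which it leaves upwards, form disjoint open subsets of $[0,1]$. They contain $0$ and $1$ respectively. Some value lies in neither, and it gives $a_\xi$. By Lemmas 5 and 2 this value is unique. As a function of $\xi$ it is bounded and has a closed graph, so it is continuous.

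Continue $a_\xi$ backwards. By Lemma 2, the values $\xi$ for which $a_\xi$ blows up, and those for which $X_\xi$ blows up, form disjoint open sets, and all other $\xi$ give members of $\cP$. The two sets contain all large and all small $\xi$ respectively. By Lemma 5 they are intervals. \epf

To recognize the smallest positive solution we use the next Lemma.

\begin{lemma}
Let $a_\xi\in\cP$ have $X\to0$ at the origin, and $\kappa<1$. Then there are $C,\eta>0$ such that, for all $\xi'$ near $\xi$, we have $X_{\xi'}\le Cs^\eta$ for all $s\le1$ in the interval of positivity. In particular $\xi>\xi_-$.
\end{lemma}

\pf Let $3\eta=1-\kappa$. Choose $s_1<1$ at which
$$
1+A-2k\rho>2\eta,\qquad(1+2k/\eta)X<\eta .
$$
These inequalities hold at $s_1$ for all $\xi'$ near $\xi$. Suppose that $\de\ln X\ge\eta$ on $[s,s_1]$. Then $X(s)\le X(s_1)$, and $-\de\rho\le X$ gives $\rho(s)\le\rho(s_1)+X(s_1)/\eta$. At the point $s$ we get
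$$
\de\ln X=1+A-2k\rho+a-X>2\eta-(1+2k/\eta)X(s_1)>\eta .
$$
By continuity, $\de\ln X>\eta$ persists for all $s\le s_1$. \epf

\begin{theorem}
Let $n\ge-1$ and $\al$ be real.

{\rm (a)} If $A>-1$, the smallest positive solution has $\ga=1$. Its type is I for $\al>0$ and III for $\al\le0$.

{\rm (b)} If $\al>0$, exactly one positive solution of (\ref{P3}) satisfies (\ref{IC}).

{\rm (c)} Equation (\ref{P3}) has exactly one positive solution if and only if $\al\ge1$ or $A\le-1$.
\end{theorem}

\pf (a) By Lemma 7, the smallest solution is of type I or has $\kappa\ge1$. Type II has $\kappa=-A<1$ and is excluded. If $\al>0$, then $\kappa\le2k-A=1-\al<1$, so the type is I. If $\al\le0$, type I does not occur, so the type is III and $\ga=\kappa=1$.

(b) Here $A=2k-1+\al>-1$, and (\ref{IC}) means type I. So (a) gives existence. For two such solutions $a_1/a_2\to1$ at the origin, which contradicts Lemma 5.

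(c) Let $\al\ge1$. Then $A\ge0$, which excludes type II. Type III requires $0\le\ga\le1-\al$, so $\al=1$ and $\ga=0$. In that case (\ref{arho}) gives $\de\ln a\le X=s^{1+o(1)}$, and $a$ cannot tend to $0$. So every positive solution is of type I, and (b) applies. The case $A\le-1$ follows by reflection. If $\al<1$ and $A>-1$, the smallest solution has $\ga=1$ and, by reflection, the largest has $\ga=0$. \epf

\noindent{\bf Remark I.\;} For integer $n\ge0$ the solution in (b) is the function $a_n$ of \cite{CI}. By (c), positivity alone identifies it exactly when $\al\ge1$.

\section{Painlev\'e III in the cut plane.}

Let $\Omega:=\mathbb{C}\setminus(-\infty,0]$. Let $\cB$ be the class of functions which are holomorphic in $\Omega$, positive on $(0,\infty)$, and have $\im f\ge0$ in the upper half-plane. These are the non-zero complete Bernstein functions. We use the following facts \cite[Theorem 6.2, Proposition 7.1, Corollary 7.6]{SSV}. The members of $\cB$ are the non-zero functions
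\begin{equation}\label{rep}
f(s)=f_0+f_1s+\int_{(0,\infty)}\frac{s}{s+r}\,\mu(dr),
\end{equation}
with $f_0,f_1\ge0$ and $\mu$ a positive measure for which the integral converges. The class is closed under sums, positive multiples, the map $f\mapsto s/f$, and finite positive pointwise limits on $(0,\infty)$. It contains $s^\ga$ for $0\le\ga\le1$. Its members are non-decreasing on $(0,\infty)$ and have no zeros in $\Omega$.

Fix $T>1$ and put $J:=[1/T,T]$. Call $f(r,s)$ {\em admissible} if it is continuous on $J\times\Omega$ and $f(r,\cdot)\in\cB$ for each $r$. Riccati equations preserve this property, by the Wronskian identity familiar from Weyl's theory.

\begin{lemma}
Let $Q$ be admissible, with $\im Q>0$ for $\im s>0$. Let $B$ be real and $\phi\in\cB$. Then the solution of
$$
r\partial_rw=Q-Bw-w^2,\qquad w(1/T,s)=\phi(s),
$$
is admissible. So is the solution of $-r\partial_rw=Q-Bw-w^2$ with $w(T,s)=\phi(s)$.
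\end{lemma}

\pf Write $w=r\psi_r/\psi$, where $r\partial_r(r^{B+1}\psi_r)=r^BQ\psi$, with $\psi=1$ and $r\psi_r=\phi$ at $r=1/T$. The functions $\psi$ and $\psi_r$ are continuous on $J\times\Omega$ and holomorphic in $s$. For $s>0$ both stay positive. For $\im s>0$,
$$
r\partial_r\im\big(r^{B+1}\bar\psi\psi_r\big)=r^B|\psi|^2\im Q ,
$$
so $\im(\bar\psi\psi_r)>0$ for $r>1/T$. Hence $\psi\ne0$ and $\im w>0$ there. The lower half-plane follows by conjugation, and the second claim by $r\to1/r$. \epf

\begin{theorem}
Let $n\ge-1$ and $\al$ be real. Every positive solution of (\ref{P3}) belongs to $\cB$. In particular it has no zeros and no poles in $|\arg s|<\pi$. If $n>-1$, it has none on the rays $\arg s=\pm\pi$ either.

For each $n<-1$ and $\al=-n-1/2$, there is a positive solution with infinitely many poles in $|\arg s|<\pi$.
\end{theorem}

\pf Let $k\ge0$, $a\in\cP$ and $b:=a^+$. Put
$$
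Q(s,f,g):=s+\frac{2ks}{s/f+g}.
$$
Since $\rho=s/(s+ab)$, equations (\ref{arho}) and (\ref{brho}) give
\begin{equation}\label{pair}
\de a=Q(s,a,b)-Aa-a^2,\qquad-\de b=Q(s,b,a)-(A+1)b-b^2 .
\end{equation}
We approximate $a(rs)$ and $b(rs)$, $r\in J$, by solving the first equation forwards and the second backwards. Start from $f_0=g_0=1$, and define
\begin{align*}
r\partial_rf_{j+1}&=Q(rs,f_j,g_j)-Af_{j+1}-f_{j+1}^2,&f_{j+1}(1/T,s)&=a(1/T)\,s^\ga,\\
-r\partial_rg_{j+1}&=Q(rs,g_j,f_j)-(A+1)g_{j+1}-g_{j+1}^2,&g_{j+1}(T,s)&=\sqrt{Ts}.
\end{align*}
Since $k\ge0$ and $0\le\ga\le1$, Lemma 8 shows that all the $f_j$ and $g_j$ are admissible.

Say that two positive functions are $\lambda$-close if their ratio lies in $[1/\lambda,\lambda]$. Fix a compact interval $I\subset(0,\infty)$ and $\Lambda>1$. We know that $\de\ln a\to\ga$ at $0$ and that $b\sim\sqrt s$ at infinity. So we can fix $T$ such that the boundary values above are $\Lambda$-close to $a(s/T)$ and $b(Ts)$ on $I$.

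Let $\lambda_j$ be the least number for which $f_j$ and $g_j$ are $\lambda_j$-close to $a(rs)$ and $b(rs)$ on $J\times I$. Replacing $a,b$ by $f_j,g_j$ changes the second term of $Q$ by a factor in $[1/\lambda_j,\lambda_j]$. In $Q(rs,a,b)$ and $Q(rs,b,a)$ this term is at most a fraction $\vartheta<1$ of the whole, by compactness. Hence the new and old values of $Q$ are $(1+\vartheta(\lambda_j-1))$-close; for the lower bound use the convexity of $1/x$. Put
$$
\lambda:=\max\{\Lambda,\ 1+\vartheta(\lambda_j-1)\}.
$$
The function $w=\lambda a(rs)$ satisfies
$$
r\partial_rw=\lambda Q(rs,a,b)-Aw-w^2/\lambda\ \ge\ Q(rs,f_j,g_j)-Aw-w^2,
$$
and $w\ge f_{j+1}$ at $r=1/T$. So $f_{j+1}\le\lambda a(rs)$ on $J\times I$. In the same way $f_{j+1}\ge a(rs)/\lambda$, and $g_{j+1}$ is $\lambda$-close to $b(rs)$. Thus $\lambda_{j+1}\le\lambda$, and $\limsup\lambda_j\le\Lambda$.

Now set $r=1$. Since $I$ and $\Lambda$ were arbitrary, $a$ and $b$ are pointwise limits of members of $\cB$. Hence $a,b\in\cB$.

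\medskip
Next let $k>0$. By the Painlev\'e property \cite{GLS}, $a$ and $b$ continue meromorphically from the upper half-plane across the negative axis. Suppose that $a$ has a zero or a pole at $s_0<0$. By reflection we may assume that it is a zero. The function $G:=s/(X+b)$ belongs to $\cB$, and it is regular at $s_0$ by (\ref{pair}). On the axis,
$$
\de\im a+(A+2\operatorname{Re}a)\im a=2k\im G\ge0 .
$$
Also $\im a\ge0$, with equality at $s_0$. By Gronwall's inequality $\im a=0$ just to the right of $s_0$, and then $\im G=0$ there. So $b=s/G-X$ is real on an interval, and hence on the whole negative axis apart from its poles.

Suppose that $b(s_1)=0$ with $s_1<0$. A pole on the axis of a member of $\cB$ is simple and has negative residue, so $s/b+a$ has a pole at $s_1$. Then (\ref{pair}) gives $b'(s_1)=-1$, which contradicts $b\in\cB$. The reflection exchanges $b$ and $s/b$, so $b$ has no pole on the axis either. Therefore one of $b$ and $s/b$ is positive on $\mathbb{R}\setminus\{0\}$. Its argument is a bounded harmonic function in the upper half-plane with boundary values $0$, so that function is constant. This contradicts $b\sim\sqrt s$. The ray $\arg s=-\pi$ follows by conjugation.

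\medskip
Finally let $n<-1$. Write $n=\nu-j$ with $-1\le\nu<0$ and $j\ge1$ an integer. We work on the line $m=-1/2$, which Lemma 4 preserves. On this line $\sqrt s$ is a solution of type III with $\ga=1/2$, and $(\sqrt s)^+=\sqrt s$.

Apply Lemma 7 and its reflection to $\sqrt s$, with the parameter $\nu$. For $\xi$ near $1$ we get $a_\xi\in\cP$, with $a_\xi,X_\xi\le Cs^\eta$ on $(0,1]$. By dominated convergence in (\ref{arho}), $\rho_0$ and $\ga$ are continuous in $\xi$ there. Choose such a $\xi\ne1$ with $|\ga-1/2|\le|\nu|$. For a parameter $n'\ne0$ on our line, the hypothesis of Lemma 4(b) holds for types I and II, and for type III it reads $|\ga-1/2|\le|n'|$. It therefore holds for $a_\xi$, and it is automatic when $n'\le-1$. After $j$ steps we obtain $a\in\cP(n,-n-1/2)$ with $a\ne\sqrt s$.

We now use Xia's result \cite[Theorems 2.2 and 3.2]{Xia}, whose variables are $x=2\sqrt s$ and $y=a/\sqrt s$. It says that every solution with $a/\sqrt s\to1$ on the positive axis, except one tritronqu\'ee solution, has poles $s_l$ with
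$$
4\sqrt{s_l}=2\pi il-(n+1)\ln l+O(1),\qquad l\to\infty .
$$
The exception must be $\sqrt s$. For $n<-1$ and large $l$ we have $\operatorname{Re}\sqrt{s_l}>0$, so these poles of $a$ lie in $\Omega$. \epf

\noindent{\bf Remark II.\;} For $n=-2$ and $\al=3/2$, an elementary example of the last statement is
$$
a=\sqrt s\,\coth(2\sqrt s)\;\frac{\sinh(4\sqrt s)-4\sqrt s}{\sinh(4\sqrt s)+4\sqrt s}.
$$

\section{The $\tau$-function as a moment generating function.}

Lemma 4(b) gives $X+a^-=nX/c$. If $n>0$, Theorem 2 applies to both $a$ and $a^-$, so $X+a^-\in\cB$. Together with Lemma 1 this proves the next Lemma.

\begin{lemma}
Let $n>0$, $a\in\cP(n,\al)$ and $0\le c_0\le n$. Then $H=\cH[a]$ satisfies
$$
-\de H=ca=\frac{ns}{X+a^-}\in\cB .
$$
In particular $H'<0$ and $H''\ge0$ on $(0,\infty)$.
\end{lemma}

For real $n>0$ and $\al>-1$, let $\tilde a$ be the solution given by Theorem 1(b) for the parameters $(n-1,\al+1)$. Define
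$$
a_{n,\al}:=\tilde a^+\in\cP(n,\al).
$$

\begin{theorem}
Let $n>0$ and $\al>-1$ be real. With $a=a_{n,\al}$, formula (\ref{CIf}) defines the Laplace transform $M$ of a non-degenerate probability distribution on $[0,\infty)$, and $sM'/M$ solves (\ref{sig}). There is a positive measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{ggc}
M(s)=\exp\int_0^s\cH[a](t)\frac{dt}{t}=\exp\Big(-\int\ln\Big(1+\frac sr\Big)\mu(dr)\Big),\qquad s\in\Omega .
\end{equation}
If $\al>0$, then $a$ is the positive solution of (\ref{P3}), (\ref{IC}), and the mean of the distribution is $n/\al$.
\end{theorem}

\pf The solution $\tilde a$ has $\rho_0=1$, so $a$ has $c_0=n$ by Lemma 4(a). By Lemma 3, either $\al>0$ and $a$ is of type I, or $\al\le0$ and $a$ is of type III with $\ga=1+\al$. In both cases $\ga>0$, and $H:=\cH[a]$ tends to $0$ at the origin.

By Lemma 9, $g:=ca$ belongs to $\cB$. Also $g=O(s^{\ga/2})$ as $s\to0$. Hence
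$$
-H(s)=\int_0^1g(rs)\frac{dr}{r}
$$
belongs to $\cB$ and is $O(s^{\ga/2})$, so the integral in (\ref{CIf}) converges. In the representation (\ref{rep}) of $-H$ the constant term vanishes, and so does the linear term, by (\ref{inf}). Integration gives (\ref{ggc}) for $s>0$. By Theorem 2 the identity continues to $\Omega$.

Each function $(1+s/r)^{-q}$, $q>0$, is the Laplace transform of a gamma distribution. So $M$ is a pointwise limit of Laplace transforms of probability distributions, and $M(0+)=1$. By the continuity theorem it is itself such a transform. The distribution is not a point mass, since $H\sim-n\sqrt s$. The $\sigma$-form holds by Lemma 1. For $\al>0$ the mean is $-H'(0+)=c_0/X(0+)=n/\al$. \epf

\noindent{\bf Remark III.\;} Formula (\ref{ggc}) says that the distribution is a generalized gamma convolution. It is therefore infinitely divisible and self-decomposable; see Bondesson \cite{Bo}, from whom we take this use of the upper half-plane. The values $s=-i\omega$ give the characteristic function, along a path which meets no zero or pole of $a$.

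\section{The $\sigma$-form determines the distribution.}

\begin{theorem}
Let $n,\al\in\mathbb{C}$. There is a non-degenerate probability distribution on $[0,\infty)$ whose Laplace transform $M$ makes $H=sM'/M$ a solution of (\ref{sig}) if and only if, after replacing $(n,\al)$ by $(-n,-\al)$ if necessary, both parameters are real and
$$
n>0,\qquad\al>-1 .
$$
The distribution is unique, and it is the one in Theorem 3. For integer $n$ it is the law of $L_n$.
\end{theorem}

Existence is Theorem 3, and the last sentence follows from uniqueness and \cite{CI}. The rest of this section proves necessity and uniqueness.

Let $M$ be as in the Theorem, and put $y:=H'$ and $V:=sy-H=s^2(\ln M)''$. The function $H$ is real analytic on $(0,\infty)$, and
\begin{equation}\label{prob}
H(0+)=0,\qquad H<0,\qquad V>0 .
\end{equation}
Indeed, $H=-\mathbb{E}[sL\rme^{-sL}]/M$, where $L$ has the given law, and $V/s^2$ is the variance of the exponentially tilted law. It follows that $|H|/s$ is decreasing, that $y$ is not constant, and that $y$ takes negative values. Equation (\ref{sig}) can be rearranged as
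\begin{equation}\label{sig3}
(\de y)^2=(n+\al y)^2+4Vy(1-y).
\end{equation}
So $(n+\al y)^2>0$ for an interval of negative values of $y$. Hence $n$ and $\al$ are real, and we may assume $n\ge0$.

\begin{lemma}
The case $n=0$ does not occur.
\end{lemma}

\pf Let $n=0$ and $z:=-y$. Where $z>0$, equation (\ref{sig3}) gives
\begin{equation}\label{zV}
4V(1+z)\le\al^2z .
\end{equation}
Since $V>0$, the function $z$ cannot reach $0$, so $z>0$ everywhere. Differentiating (\ref{sig3}), with $\de V=-s\,\de z$, we find
$$
\de^2z=\al^2z+2sz(1+z)-2V(1+2z)\ge2sz .
$$
Thus $z$ is convex in $\ln s$. It is bounded at infinity, because $z<|H|/s$, so it decreases. Then $V$ increases, and (\ref{zV}) bounds $z$ away from $0$ at infinity. Hence $\de^2z\to\infty$, which contradicts the boundedness of $z$. \epf

From now on $n>0$. To apply Lemma 1 we must make $m$ non-negative. Put
$$
\al':=|m|-n,\qquad E:=n\min(m,0)=\frac{\al'^2-\al^2}{4}\le0 .
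$$
A function $H$ solves (\ref{sig3}) exactly when $H-E$ solves (\ref{sig2}) with the parameters $(n,\al')$. The corresponding $\beta$ is $V+n\max(m,0)$. Below, $\cP$ and $\cH$ refer to $(n,\al')$. For these parameters $A=n+|m|+1>0$, so type II does not occur.

Let $a_*$ be the smallest member of $\cP$. Put $H_*:=\cH[a_*]+E$ and $y_*:=H_*'$. By Theorem 1(a) and Lemma 3, $c_0=n$ if $\al'>0$, and $c_0=(n+|m|)/2\in(0,n]$ otherwise. Lemmas 1, 2, 3 and 9 show that $H_*$ solves (\ref{sig3}), and that
\begin{equation}\label{ref}
H_*(0+)\le0,\qquad y_*<0,\qquad y_*'\ge0,\qquad H_*=-n\sqrt s+O(1)\quad(s\to\infty).
\end{equation}
We compare $H$ with $H_*$.

\begin{lemma}
At every point where $y>y_*$ we have $H>H_*$.
\end{lemma}

\pf Let $(s_0,s_1)$ be the maximal interval around the point on which $y>y_*$. It is enough to show that $H\ge H_*$ at $s_0$. If $s_0=0$, this follows from (\ref{prob}) and (\ref{ref}). Otherwise $y=y_*<0$ and $y'\ge y_*'\ge0$ at $s_0$, and (\ref{sig3}) gives there
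$$
0\le(\de y)^2-(\de y_*)^2=4(H-H_*)\,|y|\,(1-y).
$$
This is the required inequality. \epf

The next Lemma rules out oscillation at infinity. We show that a visit of $y$ to positive values raises $H$ by so much that the variance could not stay positive afterwards.

\begin{lemma}
We have $y<0$ for all large $s$.
\end{lemma}

\pf For $0\le y\le1/2$ we have $V\ge sy$. So for large $s$, in this band,
$$
(\de y)^2\ge(n+\al y)^2+2sy^2\ge n^2/2 .
$$
Each passage through the band is therefore monotone, and has bounded length in $\ln s$. If the Lemma fails, it follows that $y\ge1/2$ at arbitrarily large points. Since $H<0$, the function $y$ cannot stay above $1/2$. Hence there are intervals $[s_0,s_1]$, with $s_0$ arbitrarily large, on which $y$ decreases from $1/2$ to $0$.

On such an interval, Lemma 11 and (\ref{ref}) give $|H|\le n\sqrt s+O(1)$. So $(\de y)^2\le(n+|\al|)^2+V\le s$, and $|y'|\le s_0^{-1/2}$. Consequently
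$$
H(s_1)-H(s_0)=\int_0^{1/2}\frac{y\,dy}{|y'|}\ge\frac{\sqrt{s_0}}{8}.
$$
Thus there is $\theta\in(0,1)$, depending only on $n$, such that $|H(s_1)|\le\theta n\sqrt{s_1}$ when $s_0$ is large.

Since $|H|/s$ decreases, $H^2/s\le\theta n^2$ on $[s_1,s_1/\theta]$. At the points of this interval where $y\le0$ we have $s|y|=|H|-V$, and therefore
\begin{equation}\label{small}
|y|\le\frac{n}{\sqrt{s_1}},\qquad4V|y|=\frac{4V(|H|-V)}{s}\le\frac{H^2}{s}\le\theta n^2 .
\end{equation}
At these points (\ref{sig3}) gives $(\de y)^2\ge(1-\theta)n^2/2$, if $s_1$ is large. Now $y(s_1)=0$ and $\de y(s_1)<0$. So $y$ keeps decreasing on the whole interval, and
$$
y(s_1/\theta)\le-n\sqrt{(1-\theta)/2}\;\ln(1/\theta).
$$
For large $s_1$ this contradicts (\ref{small}). \epf

\begin{lemma}
There is $a\in\cP$, with $c>0$, such that $H=\cH[a]+E$.
\end{lemma}

\pf Let $(s_0,\infty)$ be the maximal interval of this form on which $y<0$. By Lemma 1, $H=\cH[a]+E$ there, with $a>0$ and $c=-yX>0$.

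Suppose $a<a_*$. Then $0<c<c_*$ by Lemma 5, so $sy=-ca>-c_*a_*=sy_*$. By Lemma 11, $H-H_*$ is positive and increasing. But it tends to $0$ by Lemma 5, a contradiction.

Hence $a\ge a_*$, $c\ge c_*$ and $y\le y_*$ on $(s_0,\infty)$. If $s_0>0$, this gives $y(s_0)\le y_*(s_0)<0$, contrary to maximality. So $s_0=0$. \epf

\noindent{\em Proof of Theorem 4.\;} Two different distributions would give different functions $H_1,H_2$, and by Lemma 13 different solutions $a_1,a_2\in\cP$. By Lemma 5 we may assume $a_1>a_2$ and $c_1>c_2>0$. Then $\de(H_1-H_2)=c_2a_2-c_1a_1<0$. But $H_1-H_2$ tends to $0$ at the origin by (\ref{prob}), and at infinity by Lemma 5. This contradiction proves uniqueness.

It remains to show that $\al>-1$. Let $a$ be the solution in Lemma 13. If it is of type I, then $\al'>0$ and $0=H(0+)=E$. So $m\ge0$, and $\al=\al'>0$. If it is of type III, then
$$
0=H(0+)=\frac{(1-\ga)^2-\al'^2}{4}+E=\frac{(1-\ga)^2-\al^2}{4}.
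$$
So $|\al|=1-\ga$, and we need only exclude $\ga=0$.

If $\ga=0$, then $c_0=(n+|m|+1)/2>0$, and $X\le a$ near the origin. By (\ref{log}), $|\de^2\ln a|\le Cca=-C\,\de H$ there. Integration from $0$ gives $|\de\ln a|\le C|H|$. Since
$$
\int_0^1|H|\,\frac{ds}{s}=-\ln M(1)<\infty,
$$
the function $\ln a$ has a finite limit at the origin. This contradicts $a\to0$. \epf

\noindent{\bf Remark IV.\;} Point masses have to be left out. The mass at $x_0$ has $H=-x_0s$, and by (\ref{sig3}) this is a singular solution of the $\sigma$-form exactly when $n=\al x_0$. With these added, Theorem 4 lists all probability distributions on $[0,\infty)$ which solve (\ref{sig}).

\begin{thebibliography}{99}\small
\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, On a distinguished family of random variables and Painlev\'e equations, arXiv:2009.04760.
\bibitem{ACM} M. R. Atkin, T. Claeys and F. Mezzadri, Random matrix ensembles with singularities and a hierarchy of Painlev\'e III equations, arXiv:1501.04475.
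\bibitem{Bo} L. Bondesson, {\em Generalized Gamma Convolutions and Related Classes of Distributions and Densities}, Lecture Notes in Statistics 76, Springer, 1992.
\bibitem{CI} Y. Chen and A. Its, Painlev\'e III and a singular linear statistics in Hermitian random matrix ensembles I, J. Approx. Theory 162 (2010), 270--297; arXiv:0808.3590.
\bibitem{CHT} O. Costin, M. Huang and S. Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$, Duke Math. J. 163 (2014), 665--704.
\bibitem{DFX} D. Dai, P. J. Forrester and S.-X. Xu, Applications in random matrix theory of a PIII$'$ $\tau$-function sequence from Okamoto's Hamiltonian formulation, arXiv:1909.07634.
\bibitem{FFW} M. Fasondini, B. Fornberg and J. A. C. Weideman, A computational exploration of the McCoy--Tracy--Wu solutions of the third Painlev\'e equation, Physica D 363 (2018), 18--43.
\bibitem{GLS} V. I. Gromak, I. Laine and S. Shimomura, {\em Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.
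\bibitem{Gr} E. Grosswald, The Student $t$-distribution of any degree of freedom is infinitely divisible, Z. Wahrsch. Verw. Gebiete 36 (1976), 103--109.
\bibitem{GH} M. A. Guest and C. Hertling, The Painlev\'e III equation of type $(0,0,4,-4)$, its associated vector bundles with isomonodromic connections, and the geometry of the movable poles, arXiv:1501.04812.
\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980), 31--51.
\bibitem{Is} M. E. H. Ismail, Bessel functions and the infinite divisibility of the Student $t$-distribution, Ann. Probab. 5 (1977), 582--585.
\bibitem{Kit} A. V. Kitaev, The method of isomonodromy deformations and the asymptotics of solutions of the ``complete'' third Painlev\'e equation, Math. USSR-Sb. 62 (1989), 421--444.
\bibitem{LDT} Y. Lin, D. Dai and P. Tibboel, Existence and uniqueness of tronqu\'ee solutions of the third and fourth Painlev\'e equations, arXiv:1306.1317.
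\bibitem{LL} S. Lyu and Y. Lyu, Hankel determinant for a perturbed Laguerre weight with pole singularities and generalized Painlev\'e III$'$ equation, arXiv:2603.00391.
\bibitem{MTW} B. M. McCoy, C. A. Tracy and T. T. Wu, Painlev\'e functions of the third kind, J. Math. Phys. 18 (1977), 1058--1092.
\bibitem{MS} F. Mezzadri and N. J. Simm, Tau-function theory of chaotic quantum transport with $\beta=1,2,4$, Comm. Math. Phys. 324 (2013), 465--513.
\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations IV. Third Painlev\'e equation $P_{III}$, Funkcial. Ekvac. 30 (1987), 305--332.
\bibitem{OK} V. Al. Osipov and E. Kanzieper, Are bosonic replicas faulty?, Phys. Rev. Lett. 99 (2007), 050602.
\bibitem{PP} H. Pan and A. Prokhorov, Asymptotic properties of special function solutions of the Painlev\'e III equation for fixed parameters, arXiv:2407.04852.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, {\em Bernstein Functions}, 2nd ed., de Gruyter, 2012.
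\bibitem{Xia} X. Xia, Tronqu\'ee solutions of the third and fourth Painlev\'e equations, SIGMA 14 (2018), 095; arXiv:1803.11230.
\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, Painlev\'e III asymptotics of Hankel determinants for a singularly perturbed Laguerre weight, J. Approx. Theory 192 (2015), 1--18.
\end{thebibliography}
\end{document}
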